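\documentclass[prd,twocolumn,amsmath,amssymb,aps,10pt]{revtex4-1}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newcommand{\D}{\mathrm{d}}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{Listening Close To Home: A Distribution-Free Test and the Detection Limit for Evolution in the Black Hole Spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gravitational-wave catalogs show no clear evidence that the mass spectrum of merging black holes changes with redshift. The reconstructions behind this finding carry no guaranteed error rate, and the best achievable sensitivity has not been established. We construct a test whose false alarm probability is bounded at every catalog size, for any mass spectrum, any merger rate history and any redshift dependence of spins and mass ratios. It accounts for Gaussian detector noise without a Fisher approximation, needs no estimate of the selection function, and gives confidence limits on the amount of evolution. Under regularity conditions on the waveform, the weakest trend in the relative rate of two mass ranges that can be detected uniformly over populations in observing time $T$ is $T^{-1/2}(\ln T)^{5/4+o(1)}$. Our test attains this limit and no method can improve on it. We also show that, for inspiral signals in a $\Lambda$CDM universe, an unknown rate history removes all Fisher information on a drift of the mass scale. The usual $T^{-1/2}$ sensitivity is then unattainable even if the spectrum is known. Our results are analytic; no catalog is reanalyzed.
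\end{abstract}

\maketitle

\section{Introduction}

Gravitational wave (GW) catalogs now contain more than 250 binary black hole (BBH) mergers, whose mass spectrum has features near $10\,M_\odot$ and $35\,M_\odot$~\cite{GWTC5,Atlas}. Whether the spectrum changes over cosmic time bears on how these binaries form, and on their use in cosmology.

Early work found that the answer depends on the assumed shape of the high-mass cutoff~\cite{Fishbach}. In GWTC-3, evolution was reported by~\cite{Rinaldi} but not by~\cite{Heinzel,Lalleman,Gennari}. Sadiq, Dent and Lorenzo-Medina~\cite{SDL} reconstructed the merger rate over masses and distance by iterative kernel density estimation (KDE) and saw no significant evolution. They traced the disagreements to assumptions implicit in each method, and concluded that better detectors and longer runs are needed. Most recently, copula and binned models~\cite{GWTC5} and normalizing flows~\cite{Iampieri} have found no clear evolution in GWTC-5.0.

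These conclusions rest on posterior intervals, bootstrap bands or comparisons with a few mock populations. To our knowledge, none comes with a false alarm bound valid for all non-evolving populations. Standard independence tests do not supply one. Permutation tests allow for selection if the parameters are measured perfectly~\cite{EP,Tenzer}, or for independent measurement errors if there is no selection~\cite{Sajadi}. GW catalogs have both selection and correlated errors. Universal inference~\cite{WRB} would be valid, but it needs the selection function and a global likelihood maximum over two free functions, and does not by itself say what amplitude of evolution is detectable.

In this study we give a test with such a bound, and determine its sensitivity. We prove that the sensitivity is optimal, including the power of its logarithmic factor. We also identify an obstruction, caused by the form of the $\Lambda$CDM distance--redshift relation, to measuring even a one-parameter drift of the masses at the usual statistical rate.

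Several of our tools are classical. Kernels designed for a prescribed response go back to Backus and Gilbert~\cite{BG}, and conservative intervals for Poisson unfolding were developed in~\cite{KS}. Removing Gaussian noise bias by inverting the heat equation is due to Kolmogorov~\cite{Kolmogorov} (see also~\cite{Stefanski,ZhouLi}). Our lower bounds use moment matching~\cite{LNS} and the projection of scores~\cite{vdV}. What is new is a kernel bias bound expressed through observed counts, the resulting test, and the two detection limits.

The paper is organized as follows. Section~\ref{sec:method} describes the method and Sec.~\ref{sec:app} applies it to GW signals. Section~\ref{sec:results} presents the detection limits, and Sec.~\ref{sec:disc} discusses their implications. Proofs are in the appendices.

\section{Population inference with response-matched kernels}
\label{sec:method}

\subsection{Summary of previous work}

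The method of~\cite{SDL} reweights the posterior samples of each event by the current population estimate, smooths them with a Gaussian kernel, and iterates. Rates follow on dividing by the detection probability $p_{\rm det}$, with values below $0.1$ replaced by $0.1$. The kernel covariance is taken to be diagonal, in order not to create correlations~\cite{SDL,Atlas}.

This precaution is not sufficient. Consider infinitely many events, no selection, and a fixed kernel covariance $\Sigma={\rm diag}(s_1^2,s_2^2)$. Let the population be Gaussian with diagonal covariance $V_0$, and let the errors be Gaussian with covariance $E$. Reweighting with a centered Gaussian estimate of covariance $V$, then smoothing, gives the new covariance
\[
V+V(V+E)^{-1}(V_0-V)(V+E)^{-1}V+\Sigma .
\]
A fixed point therefore obeys
\begin{equation}
V-V_0=(1+EV^{-1})\,\Sigma\,(1+V^{-1}E).
\end{equation}
If $V$ were diagonal, the off-diagonal entry on the right would be $E_{12}\sum_k s_k^2(V_{kk}+E_{kk})/V_{kk}^2$. This is nonzero whenever $E_{12}\neq0$, a contradiction. Errors in source mass and redshift are correlated, since detectors measure $m(1+z)$. Thus, in this idealization, the iteration produces a correlation from a population that has none. This does not undermine the null finding of~\cite{SDL}, but it shows why a separate test is needed.

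\subsection{Improvement in this work}

Let $m$ be a source-frame mass, such as the primary or chirp mass. We write $u=\ln(m/M_\odot)\in[u_-,u_+]$, and take $0<z\le z_{\max}$. The other intrinsic parameters (mass ratio and spins) are denoted $\chi$. The angles and arrival time $\omega$ have a known distribution $\D\omega$, independent of $(u,\chi,z)$.

A population is any finite measure $R(\D u,\D\chi,\D z)$ giving mergers per unit detector time. We call it \emph{stationary} if its $(u,z)$ marginal is a product measure. The distribution of $\chi$ at given $(u,z)$ is unrestricted.

As in the standard hierarchical model~\cite{MFG}, mergers form a Poisson process over an observing time $T$. Each yields a whitened data vector
\begin{equation}
y=h+\xi\in\mathbb R^n ,
\end{equation}
where $h$ is the signal and $\xi$ has the standard Gaussian density $\phi$. We also allow noise-only candidates ($h=0$) at any finite rate. The catalog consists of those $y$ lying in a detection set $\mathcal D$.

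Choose nonnegative mass windows $a_1,a_2$ and redshift windows $b_1,b_2$, and define
\begin{equation}
I_{ij}=T\!\int a_i(u)b_j(z)\,\D R,\qquad
\mathcal E=\frac{I_{12}I_{21}}{I_{11}I_{22}} .
\end{equation}
Every stationary population has $I_{12}I_{21}=I_{11}I_{22}$, so $\mathcal E$ measures evolution. A similar double ratio is used for forecasts in~\cite{Leto}.

We estimate $I_{ij}$ by a sum over the catalog, $\hat I_{ij}=\sum_e w_{ij}(y_e)$. We require that the kernels obey $|w_{ij}|\le B$, vanish outside a set $S\subset\mathcal D$, and satisfy
\begin{equation}
\big|\E[w_{ij}(y)]-a_i(u)b_j(z)\big|\le\eta\,\Pr(y\in S)
\label{eq:response}
\end{equation}
for every $(u,\chi,z)$, with averages taken over $\omega$ and noise. For noise-only candidates we require the same with $a_ib_j$ replaced by zero. The factor $\Pr(y\in S)$ is essential: it bounds the total bias by an observable count, however many faint sources exist.

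\begin{theorem}\label{th:ci}
Let $N_S$ be the number of events in $S$. For $0<\alpha<1$ put $\gamma=\ln(9/\alpha)$ and
\begin{align}
\bar N&=\big(\sqrt{N_S+\gamma/2}+\sqrt{\gamma/2}\big)^2,\nonumber\\
\Delta&=\eta\bar N+B\sqrt{2\gamma\bar N}+B\gamma/3 ,
\end{align}
and let $I^\pm_{ij}=\max(0,\hat I_{ij}\pm\Delta)$. If the kernels are as above, then for every population and every $T$, all four $I_{ij}$ lie in $[I^-_{ij},I^+_{ij}]$ with probability at least $1-\alpha$.
\end{theorem}

The proof is in Appendix~\ref{app:ci}. We declare evolution if
\begin{equation}
I^-_{12}I^-_{21}>I^+_{11}I^+_{22}
\quad\text{or}\quad
I^-_{11}I^-_{22}>I^+_{12}I^+_{21}.
\label{eq:test}
\end{equation}
The false alarm probability is at most $\alpha$ for every stationary population. Whatever the outcome, the same limits give a confidence interval for $\mathcal E$, so a null result becomes a bound on evolution.

\section{Application to gravitational-wave signals}
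\label{sec:app}

\subsection{Signal model and event selection}

We fix a flat $\Lambda$CDM cosmology with $\Omega_m,\Omega_\Lambda>0$. Write $\zeta=\ln(1+z)$, so that $x=u+\zeta$ is the log redshifted mass. The signal is
\begin{equation}
h=W(\theta)/d_L(z),\qquad \theta=(x,\chi,\omega),
\end{equation}
where $\theta$ ranges over a compact product set $\mathcal P$ in a Euclidean space. We assume that $\mathcal D$ contains every $y$ whose matched-filter signal-to-noise ratio (SNR), maximized over $\mathcal P$, is at least $\rho_{\rm th}$. We make two assumptions on the waveform.

\textbf{A1.} $W$ is real-analytic on a neighborhood of $\mathcal P$.

\textbf{A2.} There is a closed ball $\Omega_0$ in the interior of the range of $\omega$, on which the density of $\omega$ is positive, with the following property. At each point of $\mathcal P_0=\{\theta\in\mathcal P:\omega\in\Omega_0\}$, the Fisher matrix of $(\theta,A)\mapsto AW(\theta)$ is nonsingular. Moreover, if $A_kW(\theta_k)\to W(\theta)$ with $\theta\in\mathcal P_0$, $\theta_k\in\mathcal P$ and $A_k>0$, then $\theta_k\to\theta$.

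Thus A2 asks that noise-free signals determine their parameters for \emph{some} range of orientations. Degeneracies elsewhere, for instance at face-on inclination, are allowed. Appendix~\ref{app:pn} verifies both assumptions for post-Newtonian inspirals seen by three detectors.

\subsection{Selection effects and measurement errors}

We take the $a_i$ to have unit integral and to be supported in disjoint closed subintervals of $(u_-,u_+)$. For a small redshift scale $\ell$ we set $b_j(z)=\bar b_j(z/\ell)$, with fixed nonzero $\bar b_1$ and $\bar b_2$ supported in $[1,2]$ and $[3,4]$. All windows are chosen in the Gevrey class of every order $\sigma>1$, meaning that their $k$th derivatives are bounded by $C_\sigma^{k+1}(k!)^\sigma$. Such windows and cutoff functions exist~\cite{Hormander}.

Appendix~\ref{app:kernel} constructs smooth functions $F_{ij}$ on $\mathbb R^n$, with compact support away from the origin, such that for every source
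\begin{equation}
\int F_{ij}\big(W(x,\chi,\omega)/d_L\big)\,\D\omega=a_i(u)\,b_j(z).
\label{eq:F}
\end{equation}
In effect, $F_{ij}$ evaluates the windows at the best-fit parameters. Noise biases this evaluation, and we correct for it by taking
\begin{equation}
w_{ij}=\sum_{k=0}^{K-1}\frac{(-\mathcal L)^k}{k!}F_{ij},\qquad \mathcal L=\tfrac12\nabla^2 .
\label{eq:kernel}
\end{equation}
Let $S_0$ be the union of the supports of the $F_{ij}$. Let $S$ be the set of points within a distance $r_n$ of $S_0$, where $r_n$ is the median of $|\xi|$.

\begin{theorem}\label{th:kernel}
Assume A1 and A2. For all sufficiently small $\ell$ we have $S\subset\mathcal D$, and for every $K\ge1$ Eq.~\eqref{eq:response} holds with
\begin{equation}
\eta=\frac{2}{K!}\max_{ij}\|\mathcal L^KF_{ij}\|_\infty .
\label{eq:eta}
\end{equation}
For each $\sigma>1$ there are constants $c,C>0$, independent of $\ell$ and of the population, such that the choice $K=\lfloor c\,\ell^{-2/(2\sigma-1)}\rfloor$ gives $B\le C$ and $\eta\le Ce^{-K}$.
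\end{theorem}

The kernels vanish except on data loud enough to be in the catalog. Hence $p_{\rm det}$ never has to be estimated or capped. The events used have SNR of order $1/\ell$, so the bias falls almost exponentially in the squared SNR.

The underlying bound, Eq.~\eqref{eq:allh}, holds for every vector $h$. Isolated glitches with shapes outside $S_0$ are therefore covered in the same way as noise-only candidates. If the noise spectrum varies, each epoch has its own kernels, and Theorem~\ref{th:ci} applies to their sum with the largest $B$ and $\eta$.

\subsection{Choice of redshift scale}

The scale $\ell$ plays the part of a bandwidth. Decreasing it reduces the bias but discards events. The test is valid for any admissible $\ell$ fixed in advance. For the sensitivity results we take
\begin{equation}
\ell=c_\sigma(\ln T)^{-(2\sigma-1)/2},
\label{eq:ell}
\end{equation}
with $c_\sigma$ small enough that $K\ge\ln T$, and hence $\eta\le C/T$. Here $T$ is measured in any fixed unit.

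\section{Results}
\label{sec:results}

\subsection{Relative rate of two mass ranges}

Let $\mathcal R_i(z)$ be the comoving merger rate weighted by $a_i(u)$, and let $Q(z)=\ln[\mathcal R_1(z)/\mathcal R_2(z)]$. Fix $0<z_0\le z_{\max}$ and positive rates $r_\pm$ with $r_-(u_+-u_-)<r_+$.

Define $\mathcal A(\epsilon)$ as the class of populations whose total comoving rate is at most $r_+$ at every redshift, which have $\mathcal R_i(z)\ge r_-$ for $z\le z_0$, and for which
\begin{equation}
Q(z')-Q(z)\ge\epsilon\,(z'-z),\qquad 0<z<z'\le z_0 .
\end{equation}
No smoothness is imposed on the mass spectrum or on the common rate history. For example, if $\mathcal R_i$ is a common history times $(1+z)^{\kappa_i}$ with $\kappa_1>\kappa_2$, we may take $\epsilon=(\kappa_1-\kappa_2)/(1+z_0)$.

Call a test \emph{valid} if its false alarm probability is at most $\alpha$ for every stationary population. Fix $\beta>0$ with $\alpha+\beta<1$, and fix the rate of noise-only candidates. Let $\epsilon_*(T)$ be the infimum of those $\epsilon$ for which some valid test has detection probability at least $1-\beta$ throughout $\mathcal A(\epsilon)$.

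\begin{theorem}\label{th:rate}
Assume A1 and A2.

(i) For every $\delta>0$ there is a $\sigma>1$ such that, for all large $T$, the test~\eqref{eq:test} detects every population in $\mathcal A\big(T^{-1/2}(\ln T)^{5/4+\delta}\big)$ with probability at least $1-\beta$.

(ii) For every constant $C_*$ and every sequence of valid tests, the smallest detection probability over $\mathcal A\big(C_*T^{-1/2}(\ln T)^{5/4}\big)$ has upper limit at most $\alpha$ as $T\to\infty$. This holds even for tests using all sub-threshold data.

Consequently
\begin{equation}
\epsilon_*(T)=T^{-1/2}(\ln T)^{5/4+o(1)} .
\label{eq:main}
\end{equation}
\end{theorem}

The proof is in Appendix~\ref{app:rate}; the exponent can be understood as follows. The bias becomes negligible once the squared SNR is of order $\ln T$, that is at $z\sim(\ln T)^{-1/2}$. This volume holds of order $Tz^3$ mergers, and across it the rate ratio changes by $\epsilon z$. Equating this change to the Poisson error gives $\epsilon\sim T^{-1/2}z^{-5/2}$. Part (ii) shows that, in the worst case, quieter events cannot help.

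The same appendix shows that a perfect detector, recording the true parameters of every merger, still has $\epsilon_*\ge cT^{-1/2}$. Noise and selection together thus cost only a constant and the logarithmic factor in Eq.~\eqref{eq:main}.

\subsection{Drift of the mass scale}

The hardest populations in Theorem~\ref{th:rate} have fine structure in mass. One might expect a smooth one-parameter model to restore the $T^{-1/2}$ scaling. The simplest such model multiplies all masses by $(1+z)^\epsilon$:
\begin{equation}
\D R_\epsilon=\mu(u-\epsilon\zeta)\,\nu(z)\,\D u\,\D z\,\pi(\D\chi).
\label{eq:drift}
\end{equation}
Here $\mu$ is a probability density with compact support in $(u_-,u_+)$ and with $\sqrt\mu$ continuously differentiable. The history $\nu$ is positive and integrable, and $\pi$ is a probability measure.

\begin{theorem}\label{th:drift}
Suppose that $W$ extends to an entire function of $x$, jointly continuous in $(x,\chi,\omega)$, as it does for post-Newtonian inspirals in a fixed band. If $\nu$ is unknown, the Fisher information on $\epsilon$ at $\epsilon=0$ is zero after projecting out smooth changes of $\nu$. For every $C_*$ and every sequence of valid tests, the probability of detecting $\epsilon=C_*T^{-1/2}$ has upper limit at most $\alpha$. This remains true if $\mu$ and $\pi$ are known exactly and all sub-threshold data are used.
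\end{theorem}

The cause is cosmological. With a cosmological constant, the comoving distance is an elliptic integral, and it takes infinitely many values when continued to complex redshift. The mean of any statistic is an entire function of signal amplitude. Appendix~\ref{app:drift} combines these facts to show that a statistic insensitive to the rate history is also insensitive to a drift.

Theorem~\ref{th:rate}(i) limits the loss. Suppose that the comoving rate is bounded above and away from zero, and that $\int a_i\mu\,\D u>0$. Differentiating Eq.~\eqref{eq:drift} gives
\[
\frac{\D Q}{\D\zeta}=\epsilon\left[\frac{\int a_1'\mu\,\D u}{\int a_1\mu\,\D u}-\frac{\int a_2'\mu\,\D u}{\int a_2\mu\,\D u}\right]+O(\epsilon^2).
\]
If the bracket is nonzero, our test detects a drift of size $T^{-1/2}(\ln T)^{5/4+\delta}$.

\subsection{Evolution beyond the horizon}

The trends considered so far extend down to low redshift. Evolution may instead be confined to large distances, including the region $p_{\rm det}<0.1$ that is treated as censored in~\cite{SDL}.

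\begin{theorem}\label{th:all}
Assume A1 and A2. There is a single valid test, using only catalog events, that detects every non-stationary population with probability tending to one as $T\to\infty$.
\end{theorem}

The proof is in Appendix~\ref{app:all}. This is a statement of principle: it gives no bound on the time required, which may be prohibitive.

\section{Discussion}
\label{sec:disc}

Previous studies have asked whether a reconstructed mass spectrum appears to evolve. We have shown that the question can be answered with a guaranteed error rate, without modeling the spectrum, the rate history or the spins. The last point matters because the spin distribution itself appears to depend on redshift~\cite{GWTC5}, and~\cite{SDL} identified such a dependence as a possible source of bias.

Equation~\eqref{eq:main} makes quantitative the need, noted in~\cite{SDL}, for better detectors and longer runs. For trends that reach low redshift, a fixed network already achieves the scaling of a perfect detector up to a logarithm. Upgrades can improve the constant, perhaps by a large factor, but not the power of $T$. Theorem~\ref{th:drift} adds a caution on Fisher forecasts~\cite{Gair}: for inspiral signals, a $T^{-1/2}$ error on a mass drift relies on restricting the rate history.

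Our results have limitations. We have not evaluated the constants or applied the test to data, so we make no new claim about the observed population. At present SNRs the kernels~\eqref{eq:kernel} may have too large an $\eta$ to be useful. We assume Gaussian noise, correct waveforms and a known cosmology, and neglect lensing and peculiar velocities. Assumption A2 can fail for two detectors, and we have checked it only for inspirals. Theorem~\ref{th:drift} is not claimed for waveforms containing merger and ringdown.

Theorem~\ref{th:ci} applies to any kernels satisfying Eq.~\eqref{eq:response}. At fixed $S$ and $\eta$ this condition is linear in the kernels. Optimizing them numerically under it is a natural next step towards an application to current catalogs.

\section*{Data availability}
No data were generated or analyzed in this work.

\appendix

\section{Coverage of the confidence limits}
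\label{app:ci}

Let $N_*=\E N_S$. Integrating Eq.~\eqref{eq:response} over sources and noise-only candidates gives $|\E\hat I_{ij}-I_{ij}|\le\eta N_*$. The exponential formula for Poisson processes gives, for $|t|<3/B$,
\begin{align*}
\ln\E\,e^{t(\hat I_{ij}-\E\hat I_{ij})}
&\le N_*\big(e^{|t|B}-1-|t|B\big)\\
&\le\frac{N_*B^2t^2}{2(1-|t|B/3)} .
\end{align*}
By the corresponding Chernoff bound (Sec.~2.4 of~\cite{BLM}), each of the eight one-sided deviations exceeds $B\sqrt{2\gamma N_*}+B\gamma/3$ with probability at most $e^{-\gamma}$.

Similarly, $\ln\E\,e^{-t(N_S-N_*)}\le N_*t^2/2$ for $t>0$. Hence $N_S\ge N_*-\sqrt{2\gamma N_*}$ except with probability $e^{-\gamma}$, and this inequality implies $N_*\le\bar N$. The nine failure probabilities sum to $\alpha$, which proves Theorem~\ref{th:ci}.

\section{Construction of the kernels}
\label{app:kernel}

Here and below, $c$ and $C$ denote positive constants that may change between lines.

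\emph{Reading off the parameters.} Let $\hat W=W/|W|$. By A1 and A2, $\hat W$ is an analytic immersion near the compact set $\mathcal P_0$ and is injective on it. It therefore embeds an open neighborhood $\mathcal N$ of $\mathcal P_0$ in the unit sphere. Normal projection onto the image, followed by $\hat W^{-1}$, defines an analytic map $\vartheta$ on a neighborhood $U$ of $\hat W(\mathcal P_0)$ in the sphere.

We can shrink $U$ so that $\theta\in\mathcal P$ and $\hat W(\theta)\in U$ imply $\theta\in\mathcal N$, and hence $\vartheta(\hat W(\theta))=\theta$. Otherwise there would be $\theta_k\notin\mathcal N$ with $\hat W(\theta_k)$ converging to a point of $\hat W(\mathcal P_0)$, contrary to A2. We also shrink $U$ so that each of its points has overlap at least $1/2$ with some point of $\hat W(\mathcal P_0)$.

For $\hat h=h/|h|\in U$, let $X(h)$ and $\Omega(h)$ be the $x$ and $\omega$ components of $\vartheta(\hat h)$. Put $D(h)=|W(\vartheta(\hat h))|/|h|$, and let $Z(h)$ be the redshift at luminosity distance $D(h)$. These functions return the true values for any source with $\hat h\in U$.

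Choose cutoffs of every Gevrey order as follows. The function $\kappa_0$ is supported in $\Omega_0$ with $\int\kappa_0\,\D\omega=1$. The function $\kappa_1$ has compact support in $U$ and equals one on $\hat W(\mathcal P_0)$. Define
\begin{equation}
F_{ij}=a_i\big(X-\ln(1+Z)\big)\,b_j(Z)\,\kappa_0(\Omega)\,\kappa_1(\hat h),
\label{eq:Fdef}
\end{equation}
extended by zero. For every source this equals $a_i(u)b_j(z)\kappa_0(\omega)$. Indeed, if $\omega\in\Omega_0$ then $\kappa_1=1$, and otherwise both expressions vanish. This proves Eq.~\eqref{eq:F}.

On $S_0$ we have $c/\ell\le|h|\le C/\ell$. Every $y\in S$ therefore has matched-filter SNR at least $c/(2\ell)-r_n$. Hence $S\subset\mathcal D$ for small $\ell$.

\emph{Bias.} Drop the indices, and let $P_tf(h)=\E f(h+\sqrt t\,\xi)$, so that $\partial_tP_t=P_t\mathcal L$. The sum telescopes in
\[
\frac{\D}{\D t}P_t\sum_{k<K}\frac{(-t\mathcal L)^k}{k!}F=\frac{(-t)^{K-1}}{(K-1)!}P_t\mathcal L^KF .
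\]
Now $\mathcal L^KF$ vanishes outside $S_0$. Also $P_{1-t}1_S\ge\frac12$ on $S_0$ for $0\le t\le1$, by the definition of $r_n$. Applying $P_t$ gives $P_t1_{S_0}\le2P_11_S$. Integrating over $0\le t\le1$, we obtain
\begin{equation}
|P_1w(h)-F(h)|\le\frac{2\|\mathcal L^KF\|_\infty}{K!}\,P_11_S(h)
\label{eq:allh}
\end{equation}
for every $h\in\mathbb R^n$. Averaging over $\omega$ proves Eqs.~\eqref{eq:response} and~\eqref{eq:eta}. Noise-only candidates are covered because $F(0)=0$.

\emph{Size.} Put $f(v,\ell)=F(v/\ell)$. Its support in $v$ lies in a compact subset of the cone over $U$, independent of small $\ell$. It depends on $\ell$ only through $z(\ell D(v))$ and $z(\ell D(v))/\ell$, where $z(\cdot)$ is the inverse of $d_L$. Both are analytic in $(v,\ell)$, including at $\ell=0$.

Gevrey classes are preserved by products and by composition with analytic maps~\cite{Hormander}. Hence all $v$-derivatives of $f$ of order $k$ are bounded by $C^{k+1}(k!)^\sigma$, uniformly in $\ell$. Using $(2k)!\le4^k(k!)^2$ and $k!\le k^k$, we find constants $C_0,C_1$ with
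\[
\frac{\|\mathcal L^kF\|_\infty}{k!}\le C_0\big(C_1\ell^2k^{2\sigma-1}\big)^k .
\]
For $k\le K=\lfloor(eC_1\ell^2)^{-1/(2\sigma-1)}\rfloor$ this is at most $C_0e^{-k}$. Thus $B\le2C_0$ and $\eta\le2C_0e^{-K}$, completing the proof of Theorem~\ref{th:kernel}.

\section{Post-Newtonian inspirals}
\label{app:pn}

Take $m$ to be the chirp mass, with redshifted value $\mathcal M_z=e^xM_\odot$. The restricted 2PN aligned-spin signal~\cite{PW} in detector $j$, with noise spectrum $S_j$, is proportional to
\begin{align*}
\tilde h_j(f)&=\frac{\mathcal M_z^{5/6}f^{-7/6}}{d_L\sqrt{S_j(f)}}\,\Gamma_j\,e^{-i\Psi_j(f)},\\
\Psi_j&=2\pi ft_j+\sum_{k\in\{0,2,3,4\}}\chi_k(\mathcal M_zf)^{(k-5)/3}.
\end{align*}
Here $\chi_0\ne0$ is fixed, and we use $\chi=(\chi_2,\chi_3,\chi_4)$ to encode mass ratio and spins. The amplitude vector is $\Gamma=\Gamma_+g+\Gamma_-\bar g\in\mathbb C^3$. In this expression $g$ is the network response to one circular polarization, and $\Gamma_\pm=(1\pm\cos\iota)^2e^{i\varphi_\pm}$. The coordinates $\omega$ are the sky angles, $\iota$, $\varphi_\pm$ and $t_1$, ranging over a closed box.

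The real and imaginary parts of this signal at fixed frequencies are analytic in all parameters and entire in $x$. Thus A1 and the waveform hypothesis of Theorem~\ref{th:drift} hold.

For A2, we use at least six consecutive frequency bins. We take segments long enough that the step in $\Psi_j$ between neighboring bins varies by less than $2\pi$ over $\mathcal P$. We require three non-collinear sites. We also require a sky position, off the plane of the sites, at which $g$ and $\bar g$ span a complex plane, while at the mirror position they span a different one. Choose a small ball $\Omega_0$ of generic orientations near this position, on which $\Gamma_\pm$ and all $\Gamma_j$ are nonzero and $\Gamma$ lies outside the mirror plane.

Suppose that $A_kW(\theta_k)\to W(\theta)$ with $\theta\in\mathcal P_0$. Ratios of neighboring bins show that the steps in $\Psi_j$ converge. The six powers $1,f,f^{-5/3},f^{-1},f^{-2/3},f^{-1/3}$ are linearly independent on any six positive frequencies, by Descartes' rule of signs. Hence the $t_j$, $\mathcal M_z$ and $\chi$ converge, and so does the vector $A_k\Gamma$.

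The arrival times determine the sky position up to reflection, and the choice of $\Omega_0$ excludes the mirror position. Then $A_k\Gamma_\pm$ converge. They determine $A$, $\iota$ and $\varphi_\pm$, because $|A\Gamma_+|^{1/2}+|A\Gamma_-|^{1/2}=2A^{1/2}$. Thus $\theta_k\to\theta$. Each step of this inversion is smooth near $\mathcal P_0$, so the Fisher matrix is nonsingular.

\section{The detection threshold}
\label{app:rate}

\emph{Upper bound.} Consider any population in $\mathcal A(\epsilon)$, and take $T$ large enough that $4\ell\le z_0$. The comoving volume element is of order $z^2\D z$, so $I_{ij}\ge cT\ell^3$.

An event in $S$ has $|y|\ge2c/\ell$, and so requires $|h|\ge c/\ell$ or $|\xi|\ge c/\ell$. The first case implies $z\le C\ell$. The second has probability at most $C\ell^3$, by Markov's inequality for $|\xi|^3$. Hence $N_*\le CT\ell^3$.

The variance of $\hat I_{ij}$ is at most $B^2N_*$. By the Chebyshev and Markov inequalities, with probability at least $1-\beta$ we have both $N_S\le2N_*/\beta$ and
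\[
|\hat I_{ij}-I_{ij}|\le\eta N_*+B\sqrt{8N_*/\beta}\quad\text{for all }i,j .
\]
With the choice~\eqref{eq:ell}, $\eta\le C/T$. All limits $I^\pm_{ij}$ are then within a relative error $e_T=C(T\ell^3)^{-1/2}$ of $I_{ij}$.

The ratio $I_{1j}/I_{2j}$ is a weighted average of $e^{Q(z)}$ over the support of $b_j$. The two supports are separated by at least $\ell$, so $\mathcal E\ge e^{\epsilon\ell}$. The test therefore rejects if $e^{\epsilon\ell}(1-e_T)^2>(1+e_T)^2$. For $e_T\le1/2$ this holds once $\epsilon\ell\ge5e_T$, that is for
\[
\epsilon\ge CT^{-1/2}\ell^{-5/2}=C'T^{-1/2}(\ln T)^{5(2\sigma-1)/4}.
\]
Taking $\sigma$ close to one proves part (i).

\emph{Comparing two populations.} Let $\lambda$ be the rate density over $y$ of all candidates, detected or not, and put $\mathsf d(\lambda,\lambda')=\|\sqrt\lambda-\sqrt{\lambda'}\|_2$. The Hellinger affinity of the two Poisson processes is $e^{-T\mathsf d^2/2}$. Hence, for any test,
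\begin{equation}
|\Pr\nolimits_\lambda(\text{reject})-\Pr\nolimits_{\lambda'}(\text{reject})|\le\sqrt T\,\mathsf d(\lambda,\lambda').
\label{eq:hell}
\end{equation}
We use two standard properties. First, $\mathsf d^2\le\|\lambda-\lambda'\|_1$. Second, $\mathsf d$ is at most the same distance between the source populations, since adding noise cannot increase it.

\emph{A modulation that is hard to see.} Choose a closed interval $J\subset[u_-,u_+]$ that contains the support of $a_1$ in its interior and avoids that of $a_2$. Let $p_k$ be the $L^2(J)$ projection of $a_1$ on polynomials of degree at most $k$. Put $E_k=\|a_1-p_k\|_{L^2(J)}$, and let
\[
\psi_k=(a_1-p_k)/E_k^2
\]
on $J$, with $\psi_k=0$ elsewhere. Then $\int a_1\psi_k=1$ and $\int a_2\psi_k=0$, and $\psi_k$ is orthogonal to all polynomials of degree at most $k$.

We claim that $\|\psi_k\|_\infty\le e^{o(k)}$. Let $u_0$ be the lowest point of the support of $a_1$. On $[\min J,u_0]$ the polynomial $p_k$ has $L^2$ norm at most $E_k$. Expanding in Legendre polynomials, it is bounded there by $C(k+1)E_k$. By the extremal growth of Chebyshev polynomials, it is bounded on $[u_0,u_0+\tau]$ by $C(k+1)E_ke^{Ck\sqrt\tau}$. Hence, for every small $\tau>0$,
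\[
0<\|a_1\|_{L^2[u_0,u_0+\tau]}\le E_k\big[1+C(k+1)e^{Ck\sqrt\tau}\big].
\]
It follows that $E_k\ge e^{-o(k)}$. Since $\sup_J|p_k|\le C(k+1)$, the claim follows.

\emph{Lower bound.} Let $R_0$ have constant comoving rate $r_-$ per unit $u$, and a fixed distribution of $\chi$. Put $\epsilon=C_*T^{-1/2}(\ln T)^{5/4}$. For a constant $L$, now set $\ell=(L\ln T)^{-1/2}$, and define
\[
\D R_1=[1+2\epsilon z\,\psi(u,z)]\,\D R_0 ,
\]
where $\psi=a_1/\|a_1\|_2^2$ for $z<\ell$ and $\psi=\psi_k$ for $z\ge\ell$. We will take $k=O(\ln T)$, so that $\epsilon\|\psi\|_\infty\to0$. Then $R_1$ is positive for large $T$, with $\mathcal R_1=r_-(1+2\epsilon z)$ and $\mathcal R_2=r_-$. Hence $R_1\in\mathcal A(\epsilon)$.

We pass from $R_0$ to $R_1$ in two steps. For the change at $z<\ell$, we use $(\sqrt{1+t}-1)^2\le t^2$ at the level of sources to get
\begin{equation}
T\mathsf d^2\le CT\epsilon^2\ell^5=CC_*^2L^{-5/2}.
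\label{eq:near}
\end{equation}

For the change at $z\ge\ell$, take any measurable $\varphi$ with $|\varphi|\le1$. At fixed $(z,\chi,\omega)$ put $f(u)=\int\varphi(y)\phi(y-h(u))\,\D y$. By A1 and compactness, $h(u)$ extends holomorphically to a Bernstein ellipse around $J$ with fixed parameter $\varrho>1$, and $|h|\le C/\ell$ there. For complex $h$,
\[
\int|\phi(y-h)|\,\D y=e^{|{\rm Im}\,h|^2/2}.
\]
Thus $|f|\le M=e^{C_2/\ell^2}$ on the ellipse, for a constant $C_2$.

Bernstein's theorem (Theorem 8.2 of~\cite{Trefethen}) gives a polynomial of degree $k$ within $2M\varrho^{-k}/(\varrho-1)$ of $f$ on $J$. By orthogonality,
\[
\Big|\int f\psi_k\,\D u\Big|\le C\|\psi_k\|_\infty\,\varrho^{-k}\,T^{C_2L}.
\]
For $k=\lceil(C_2L+2)\ln T/\ln\varrho\rceil$ this is at most $T^{-2+o(1)}$. We integrate over $(z,\chi,\omega)$ and take the supremum over $\varphi$. The second step then changes $\lambda$ by at most $T^{-2+o(1)}$ in $L^1$ norm, so its $T\mathsf d^2$ tends to zero.

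By Eq.~\eqref{eq:hell}, any valid test detects $R_1$ with probability at most $\alpha+CC_*L^{-5/4}+o(1)$. As $L$ is arbitrary, part (ii) follows.

Finally, take $\psi=a_1/\|a_1\|_2^2$ at all redshifts. The argument for Eq.~\eqref{eq:near} gives $T\mathsf d^2\le CT\epsilon^2$ for the source populations themselves. This proves the bound $\epsilon_*\ge cT^{-1/2}$ for a perfect detector.

\section{Vanishing information on a drift}
\label{app:drift}

Let $R_0$ now be the population~\eqref{eq:drift} at $\epsilon=0$, and $\lambda_0$ its data rate density. Integrals over $R_0$ include the average over $\omega$. For a function $g$ of the source parameters define
\[
\mathsf Mg(y)=\frac1{\lambda_0(y)}\int g\,\phi(y-h)\,\D R_0 .
\]
By the Cauchy--Schwarz inequality, $\mathsf M$ is a contraction from $L^2(R_0)$ to $L^2(\lambda_0)$. It also does not increase the supremum norm.

The score for the drift is $\mathsf Mg$ with $g=-\zeta\mu'/\mu\in L^2(R_0)$. The score for a change $\nu\to\nu(1+\epsilon b)$ is $\mathsf Mb$. The Fisher information on $\epsilon$ is the squared distance of $\mathsf Mg$ from the space of all $\mathsf Mb$, with $b(z)$ smooth and compactly supported. To show that it vanishes, we prove that any $w\in L^2(\lambda_0)$ orthogonal to all $\mathsf Mb$ is orthogonal to $\mathsf Mg$.

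\emph{Analyticity.} A set of sources of positive rate has bounded $|h|$, so $\lambda_0(y)\ge c\,e^{-(|y|+C)^2/2}$. Hence $\int|\phi(y-h)|^2\lambda_0^{-1}\D y$ is bounded on compact sets of complex $h$. By the Cauchy--Schwarz inequality, $t(h)=\int w(y)\phi(y-h)\,\D y$ is entire. Therefore
\[
G(\zeta,A)=\int t\big(AW(u+\zeta,\chi,\omega)\big)\,\mu(u)\,\D u\,\pi(\D\chi)\,\D\omega
\]
is entire on $\mathbb C^2$. Orthogonality to all $\mathsf Mb$ means that
\begin{equation}
G\big(\zeta,\,e^{-\zeta}/d_c(\zeta)\big)=0
\label{eq:G}
\end{equation}
for $0<\zeta<\ln(1+z_{\max})$. Here the comoving distance is
\[
d_c(\zeta)=d_H\int_0^\zeta\frac{e^s\,\D s}{\sqrt{\Omega_me^{3s}+\Omega_\Lambda}},
\]
with $d_H$ the Hubble distance.

\emph{Continuation.} The integrand has branch points at $\zeta_0\pm i\pi/3$, where $\zeta_0=\frac13\ln(\Omega_\Lambda/\Omega_m)$. Continue $d_c$ from a real $\zeta$ along a loop enclosing just these two points. The integrand returns to its original value, and $d_c$ increases by a period $\varpi$.

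To evaluate $\varpi$, collapse the loop on the segment $s=\zeta_0+iv$. There
\[
\Omega_me^{3s}+\Omega_\Lambda=2\Omega_\Lambda\cos(3v/2)\,e^{3iv/2},
\]
and so
\[
\varpi=\pm\frac{2i\,d_He^{\zeta_0}}{\sqrt{2\Omega_\Lambda}}\int_{-\pi/3}^{\pi/3}\frac{\cos(v/4)\,\D v}{\sqrt{\cos(3v/2)}} .
\]
This is imaginary and nonzero, because the integrand is positive.

Now continue Eq.~\eqref{eq:G} around the loop $k$ times, deforming the path slightly to avoid the isolated zeros of $d_c$. We obtain
\[
G\Big(\zeta,\frac{e^{-\zeta}}{d_c(\zeta)+k\varpi}\Big)=0,\qquad k=1,2,\dots
\]
The entire function $G(\zeta,\cdot)$ thus has zeros accumulating at $A=0$, and vanishes identically. This holds on an interval of $\zeta$, so $\partial_\zeta G=0$ there for every $A$. Integrating by parts in $u$,
\[
\int w\,(\mathsf Mg)\,\lambda_0\,\D y=\int\nu(z)\,\zeta\,\partial_\zeta G(\zeta,A)\big|_{A=1/d_L}\D z=0 ,
\]
as required.

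\emph{Consequence for tests.} Given $\delta>0$, choose a bounded $g_1$ with $\|g-g_1\|\le\delta$, and a smooth compactly supported $b(z)$ with $\|\mathsf Mg-\mathsf Mb\|\le\delta$. Our condition on $\sqrt\mu$ gives
\[
\sqrt{\D R_\epsilon}=(1+\epsilon g/2)\sqrt{\D R_0}+o(\epsilon)
\]
in $L^2$. The data rate density $\lambda_\epsilon$ is therefore within a distance $\mathsf d\le|\epsilon|\delta/2+o(\epsilon)$ of $\lambda_0(1+\epsilon\mathsf Mg_1)$. Since $\mathsf Mg_1$ and $\mathsf Mb$ are bounded, the latter is within $|\epsilon|\delta+o(\epsilon)$ of $\lambda_0(1+\epsilon\mathsf Mb)$.

This last density belongs to the stationary population $(1+\epsilon b)R_0$, which has the same $\mu$ and $\pi$. By Eq.~\eqref{eq:hell}, the detection probability at $\epsilon=C_*T^{-1/2}$ is at most $\alpha+2|C_*|\delta$ for large $T$. Letting $\delta\to0$ proves Theorem~\ref{th:drift}.

\section{Consistency for arbitrary evolution}
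\label{app:all}

Take any continuous nonnegative windows with compact support, that of $b_j$ lying in $z>0$. Equation~\eqref{eq:Fdef} still defines continuous, compactly supported $F_{ij}$ satisfying Eq.~\eqref{eq:F}.

The set $\mathcal D$ contains an open half-space $\mathcal O$. The functions $P_1w$, with $w$ continuous and compactly supported in $\mathcal O$, are uniformly dense among continuous functions vanishing at infinity. To see this, suppose that a finite signed measure annihilates them all. Its convolution with $\phi$ is analytic and vanishes on $\mathcal O$, hence everywhere. Taking Fourier transforms shows that the measure is zero, and density follows from the Hahn--Banach theorem.

For every source and every noise-only candidate, $\Pr(y\in\mathcal D)\ge p_0$, where $p_0>0$ is the Gaussian tail probability at $\rho_{\rm th}$. Approximating $F_{ij}$ to within $\eta p_0$ thus gives bounded kernels obeying Eq.~\eqref{eq:response} with $S=\mathcal D$, for any $\eta>0$.

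Enumerate all combinations of windows from a countable dense family with $\eta\in\{1,1/2,1/3,\dots\}$. Run the $k$th test at level $\alpha/[k(k+1)]$, and reject if any test does. The combined test is valid.

If $I_{12}I_{21}=I_{11}I_{22}$ for all windows, then letting $a_2$ and $b_2$ increase to one shows that the population is stationary. A non-stationary population therefore violates this equality for some windows in the family. By the law of large numbers, $I^\pm_{ij}/T$ converge to values within $2\eta$ times the detection rate of $I_{ij}/T$. For small enough $\eta$, the corresponding test rejects with probability tending to one. This proves Theorem~\ref{th:all}.

\end{document}
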